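\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{The $3$-eigenvalue Problem and the Torus Trick}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Larsen--Rowell--Wang classification of
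compact linear groups generated by a conjugacy class with three
eigenvalues. A logarithm of the generating element moves the problem
to the Lie algebra, where the answer can be read from the inverse
Cartan matrix. Along the way we correct the original list.
\end{abstract}
\maketitle

\section{Introduction}

Here are two questions about an irreducible compact group $G\subset U(V)$:
\begin{enumerate}
\item Is $G$ generated by the conjugates of an element with at most
three eigenvalues?
\item Does the Lie algebra of $G$ contain a non-scalar operator with
at most three eigenvalues?
\end{enumerate}

The second is a linear problem, familiar from Hodge theory. The first,
which arises for representations of braid groups, looks harder: $G$
may be disconnected, and the element may have small finite order. Its
two-eigenvalue version was solved by M.~Freedman, M.~Larsen, and
Z.~Wang \cite{FLW}. They observed that their list agrees with
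J-P.~Serre's list for the linear problem \cite{Ser}, but saw no
implication between the two results. The three-eigenvalue version is
the main theorem of M.~Larsen, E.~Rowell, and Z.~Wang
\cite[Theorem~3.3]{LRW}. The purpose of this paper is to prove that
theorem by reducing (1) directly to (2).

We use the terminology of \cite{LRW}. By a \emph{pair} $(G,V)$ we mean
a compact Lie group with a faithful irreducible complex
representation, and we regard $G$ as a subgroup of $U(V)$. A finite set
$X\subset\C^\times$ has the \emph{no-cycle property} if it contains no
coset of a non-trivial finite subgroup of $\C^\times$. An element
$g\in G$ is a \emph{generating element} if its spectrum has this
property and its conjugates generate a dense subgroup of $G$. The pair
has the \emph{$N$-eigenvalue property} if some generating element has
exactly $N$ eigenvalues. It is \emph{decomposable} if $G$ is the image
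of $G_1\times G_2$ acting on $V=V_1\otimes V_2$, for pairs $(G_i,V_i)$
with $\dim V_i\ge2$. As in \cite[\S3]{LRW}, \emph{we assume that $G$ is
infinite modulo its center}. We write $D$ for the derived group of the
identity component $G^\circ$, $\g$ and $\dd$ for the Lie algebras of
$G$ and $D$, and $\ii$ for $\sqrt{-1}$.

The proof in \cite{LRW} controls the components of $G$ by a theorem of
Steinberg and bounds the highest weight by root strings. It then
eliminates the surplus candidates, using the two-eigenvalue theorem, an
eight-case classification of elements of $\SU(n)$, and tables of
branching rules for equal rank subgroups of the exceptional groups. We
need none of these steps. Our starting point is that a no-cycle set
with at most three elements satisfies at most one non-trivial relation
$xy=zw$, so it has a logarithm respecting all such relations. The
corresponding logarithm of $g$ normalizes $\g$. This one fact deals
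with both the components of $G$ and the elements of finite order. Apart
from the basic theory of compact groups and highest weights, we use
only Burnside's theorem and the expressions for fundamental weights in
terms of simple roots \cite[Planches]{Bo}.

Two of the ingredients are borrowed, although we include their proofs.
Lemma~\ref{l:torus} is a form of O.~Gabber's ``torus trick''
\cite[Theorem~1.0]{Ka}; see \cite[Theorem~8.15]{FFK} for a version for
compact groups. Lemma~\ref{l:count} is the standard way of counting
eigenvalues in Hodge theory; see \cite[1.3]{De}, \cite{Ser},
\cite{Za1}, and \cite[\S2]{HR}. Lemma~\ref{l:three} is in the spirit of
the recognition theorems of \cite[Ch.~1]{Ka} and \cite{Za2}. What we add
is the observation that the no-cycle property supplies the hypothesis
of the torus trick, and the proof of the classification which results.

The list in \cite[Theorem~3.3]{LRW} is not quite correct as stated. It
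omits the family $(D_r,2\varpi_1)$ and two weights of $D_4$, and two of
its exceptional weights are mislabeled. Theorem~\ref{t:main} gives the
corrected list and shows that every entry occurs.
Remark~\ref{r:compare} explains the differences.

There are two further sections. The second section passes from the
group to its Lie algebra and counts eigenvalues there. The third
derives the explicit list, including the two-eigenvalue case, and ends
with some remarks.

\section{Infinite groups}

A function $f\colon X\to\R$ on a subset $X\subset\C^\times$ is a
\emph{Freiman homomorphism} if $xy=zw$ implies $f(x)+f(y)=f(z)+f(w)$
for $x,y,z,w\in X$. Equivalently, $f(x)-f(y)$ depends only on $x/y$.

\begin{lemma}\label{l:log}
Let $X\subset U(1)$ have at most three elements and satisfy the
no-cycle property.
\begin{enumerate}
\item If $X$ is not a three-term geometric progression, every function
$X\to\R$ is a Freiman homomorphism.
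\item There is always a Freiman homomorphism $f$ with $e^{\ii f(x)}=x$
for all $x\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a relation $xy=zw$ whose two sides are not the same up to
order. By cancellation the sides have no term in common, so one of them
is a square, say $x=y$. We cannot also have $z=w$, since then $z=-x$.
Thus $X=\{xq^{-1},x,xq\}$, and the relation is $x^2=(xq^{-1})(xq)$.
This proves (1), and also (2) when $X$ is not a progression.

If $X$ is such a progression, there is no second relation: one with
$(xq^{\pm1})^2$ as a side would give $q^3=1$ and make $X$ a coset of
$\langle q\rangle$. So we may write $x=e^{\ii a}$, $q=e^{\ii b}$ and
take $f(xq^k)=a+kb$ for $k=-1,0,1$.
\end{proof}

If $g\in U(V)$ has spectrum $X$ and eigenspaces $V_x$, and
$f\colon X\to\R$, we write $f(g)$ for the Hermitian operator which acts
on $V_x$ by $f(x)$.

\begin{lemma}\label{l:torus}
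Let $g\in G$, and let $f$ be a Freiman homomorphism on its spectrum.
Then $\ii f(g)=H_1+H_2$, where $H_1\in\g$ and $H_2\in\uu(V)$ commutes
with $\g$.
\end{lemma}

\begin{proof}
On the summand $\Hom(V_y,V_x)$ of $\End(V)$, the operators $\Ad g$ and
$\ad f(g)$ act by the scalars $x/y$ and $f(x)-f(y)$. The second scalar
is a function of the first, so $\ad f(g)$ is a polynomial in $\Ad g$
and therefore preserves $\g_\C$. Hence $\ii f(g)\in\uu(V)$ normalizes
$\g=\g_\C\cap\uu(V)$. Write $\ii f(g)=H_1+H_2$ with $H_1\in\g$ and
$H_2\in\g^\perp$, using the invariant inner product $-\tr(AB)$ on
$\uu(V)$. Then $[H_2,\g]\subset\g\cap\g^\perp=0$.
\end{proof}

\begin{prop}\label{p:reduce}
Let $(G,V)$ be an indecomposable pair, and let $g$ be a generating
element with at most three eigenvalues. Then $\dd$ is simple, $D$ acts
irreducibly on $V$, and $G\subset D\cdot U(1)$. Moreover,
$f(g)\in\ii\dd+\R$ for every Freiman homomorphism $f$ on the spectrum
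of $g$.
\end{prop}

\begin{proof}
Applying Lemma~\ref{l:torus} to the logarithm of Lemma~\ref{l:log}(2),
we get $g=e^{H_1}e^{H_2}$, where $e^{H_1}\in G^\circ$ and $e^{H_2}$
lies in the centralizer $C_G(G^\circ)$. The closed normal subgroup
$G^\circ C_G(G^\circ)$ thus contains $g$, so it equals $G$.

If $G^\circ$ were abelian, it would now be central, and $G/Z(G)$ would
be finite. So $G^\circ$ has a simple factor $S$. As
$G^\circ=S\,C_{G^\circ}(S)$, we have $G=SK$ with $K=C_G(S)$. The
irreducible representation $V$ of $S\times K$ is a tensor product
$W\otimes W'$, where $(S,W)$ and $(K,W')$ are pairs. Since
$\dim W\ge2$, indecomposability forces $\dim W'=1$. Thus $K$ consists
of scalars, $S$ is irreducible, and $D=S$.

Finally, for any $f$ in Lemma~\ref{l:torus}, we have
$H_1\in\g\subset\dd+\ii\R$, and $H_2\in\ii\R$ by Schur's lemma.
\end{proof}

Now let $\dd$ be any compact simple Lie algebra, with root system
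$\Phi$, simple roots $\alpha_1,\dots,\alpha_r$, fundamental weights
$\varpi_1,\dots,\varpi_r$, and longest Weyl group element $w_0$. For a
dominant weight $\varpi\ne0$, define
\[
\varpi-w_0\varpi=\sum_j m_j(\varpi)\,\alpha_j,
\qquad
\ell(\varpi)=\min_j m_j(\varpi).
\]
The $m_j(\varpi)$ are integers, additive in $\varpi$. They are
positive, because $\varpi$ and $-w_0\varpi$ are dominant and each
fundamental weight involves every simple root with positive
coefficient.

\begin{lemma}\label{l:count}
Let $V$ be the irreducible representation of $\dd$ with highest weight
$\varpi\neq0$. The least number of distinct eigenvalues on $V$ of a
non-zero element $h\in\ii\dd$ is $1+\ell(\varpi)$.
\end{lemma}

\begin{proof}
Conjugate $h$ into the closed dominant chamber, and choose $j$ with
$\alpha_j(h)>0$. As $V$ is generated from its highest weight vector by
the simple lowering operators, there is a chain of weights of $V$ from
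$\varpi$ to the lowest weight $w_0\varpi$ in which each step subtracts
a simple root. The value at $h$ never increases along the chain, and it
drops at each of the $m_j(\varpi)$ steps which subtract $\alpha_j$. So
$h$ has at least $1+m_j(\varpi)$ eigenvalues.

Conversely, fix $j$ and define $h$ by $\alpha_k(h)=\delta_{jk}$. Every
weight $\mu$ of $V$ satisfies $w_0\varpi\le\mu\le\varpi$, so
$(\varpi-\mu)(h)\in\{0,1,\dots,m_j(\varpi)\}$.
\end{proof}

\section{The $3$-eigenvalue classification}

We first prove the lemma which handles eigenvalues not in geometric
progression. It makes no use of root systems.

\begin{lemma}\label{l:three}
Let $\s\subset\End(V)$ be a simple complex Lie algebra acting
irreducibly. Suppose that $V=V_1\oplus V_2\oplus V_3$ with all
$V_a\neq0$, and that the three projections $e_a$ normalize $\s$. Then
$\s=\mathfrak{sl}(V)$.
\end{lemma}

\begin{proof}
For $a\ne b$, the block $\Hom(V_b,V_a)$ is a full simultaneous
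eigenspace of $\ad e_1,\ad e_2,\ad e_3$, so $\s_{ab}:=e_a\s e_b$ is
contained in $\s$. A product of subspaces of $\End(V)$ will mean the
span of the products of their elements. We claim that
\begin{equation}\label{e:blocks}
\s_{ab}=\s_{ac}\,\s_{cb}\qquad\text{if }\{a,b,c\}=\{1,2,3\}.
\end{equation}
For $x\in\s_{ac}$ and $y\in\s_{cb}$ we have $xy=[x,y]\in\s_{ab}$, which
gives one inclusion. For the other, note that $\ad e_c$ grades $\s$ in
degrees $-1,0,1$. The part of non-zero degree is
\[
\p=\s_{ac}+\s_{bc}+\s_{ca}+\s_{cb},
\]
and $\p\ne0$ by Schur's lemma. The degree zero part preserves $\p$ and
contains $[\p,\p]$, so $\p+[\p,\p]$ is an ideal and therefore equals
$\s$. Taking $(a,b)$-blocks gives $\s_{ab}\subset\s_{ac}\s_{cb}$.

Put $P=\s_{12}$, $Q=\s_{23}$, and $R=\s_{31}$. By \eqref{e:blocks},
\[
\s_{13}=PQ,\qquad \s_{21}=QR,\qquad \s_{32}=RP,\qquad P=PQRP.
\]
The unital associative algebra generated by $P,Q,R$ thus contains $\p$
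and hence $\s$. It acts irreducibly, so by Burnside's theorem it is
$\End(V)$. The only words in $P,Q,R$ which can have a non-zero
$(1,2)$-block are the words $(PQR)^nP$, and each of these equals $P$.
Therefore $\s_{12}=\Hom(V_2,V_1)$. By symmetry, $\s$ contains all six
off-diagonal blocks. These generate the Lie algebra $\mathfrak{sl}(V)$,
and $\s=[\s,\s]\subset\mathfrak{sl}(V)$.
\end{proof}

We number weights as in \cite{Bo}, with $r\ge1,2,3,4$ for
$A_r,B_r,C_r,D_r$ respectively.

\begin{thm}\label{t:main}
Let $(G,V)$ be an indecomposable pair, with $G$ infinite modulo its
center, which has the $N$-eigenvalue property for some $N\le3$. Then
$D$ is simple modulo its center and irreducible on $V$. Its root system
$\Phi$ and the highest weight $\varpi$ of $V$ satisfy one of the
following two alternatives. Either $(\Phi,\varpi)$ is among
\begin{equation}\label{e:two}
\begin{gathered}
(A_r,\varpi_i),\ 1\le i\le r;\qquad (B_r,\varpi_r);\qquad (C_r,\varpi_1);\\
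(D_r,\varpi_i),\ i=1,r-1,r,
\end{gathered}
\end{equation}
or $N=3$ and $(\Phi,\varpi)$ is among:
\begin{enumerate}
\item $(A_r,\varpi_i+\varpi_k)$, $1\le i\le k\le r$.
\item $(B_r,\varpi_i)$, $1\le i\le r-1$.
\item $(B_r,2\varpi_r)$.
\item $(C_r,\varpi_i)$, $2\le i\le r$.
\item $(C_r,2\varpi_1)$.
\item $(D_r,\varpi_i)$, $2\le i\le r-2$.
\item $(D_r,\varpi)$,
$\varpi\in\{2\varpi_1,2\varpi_{r-1},\varpi_{r-1}+\varpi_r,2\varpi_r\}$,
and $(D_4,\varpi_1+\varpi_i)$, $i=3,4$.
\item $(E_6,\varpi_i)$, $i=1,2,6$.
\item $(E_7,\varpi_i)$, $i=1,7$.
\item $(F_4,\varpi_4)$.
\item $(G_2,\varpi_1)$.
\end{enumerate}
Each entry of \eqref{e:two} occurs with $N=2$, and each entry of
\textup{(1)--(11)} occurs with $N=3$. If some generating element has
three eigenvalues not in geometric progression, then $D=\SU(V)$, that
is, $(\Phi,\varpi)$ is $(A_r,\varpi_1)$ or $(A_r,\varpi_r)$.
\end{thm}

\begin{proof}
The assertions about $D$ in the second sentence are part of
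Proposition~\ref{p:reduce}. Let $g$ be a generating element with $N$
eigenvalues; it is not scalar, since $G$ is not abelian. For $f$ as in
Lemma~\ref{l:log}(2), the same proposition shows that the traceless
part of $f(g)$ is a non-zero element of $\ii\dd$ with $N$ eigenvalues.
By Lemma~\ref{l:count},
\[
\ell(\varpi)\le N-1.
\]

Conversely, given $\Phi$ and $\varpi\neq0$, let $G$ be the image of the
simply connected compact group of type $\Phi$ in the representation $V$
of highest weight $\varpi$. Every proper closed normal subgroup of $G$
is scalar. So if two commuting closed subgroups generate $G$, one of
them is scalar, and $(G,V)$ is indecomposable. Choose $h\in\ii\dd$ with
$1+\ell(\varpi)$ eigenvalues. For small $t>0$, the element $e^{\ii th}$
has the same number of eigenvalues, all with positive real part. They
have the no-cycle property, and $e^{\ii th}$ is not scalar, so it is a
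generating element.

To obtain the two lists, we therefore need only solve $\ell(\varpi)=1$
and $\ell(\varpi)=2$. Put $m_{ij}=m_j(\varpi_i)$ and
$I_j=\{i\mid m_{ij}=1\}$. As $m_j$ is additive and positive,
$\ell(\varpi)=1$ exactly when $\varpi=\varpi_i$ with $i$ in some $I_j$.
For the same reason, a non-fundamental weight has $\ell(\varpi)=2$
exactly when it is $\varpi_i+\varpi_k$ with $i$ and $k$ in the same
$I_j$.

The number $m_{ij}$ is the coefficient of $\alpha_j$ in
$\varpi_i+(-w_0\varpi_i)$. Here $-w_0$ is the symmetry of the Dynkin
diagram for $A_r$, for $D_r$ with $r$ odd, and for $E_6$, and it is the
identity otherwise. For the classical types, \cite[Planches I--IV]{Bo}
gives:
\[
\begin{array}{|c|ll|}\hline
\Phi & m_{ij} & \\ \hline
A_r & \min(i,j,r+1-i,r+1-j) & \\ \hline
B_r & 2\min(i,j) & i<r\\
    & j & i=r\\ \hline
C_r & 2\min(i,j) & j<r\\
    & i & j=r\\ \hline
D_r & 2\min(i,j) & i,j\le r-2\\
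    & \min(i,j) & \text{exactly one of $i,j$ is $\ge r-1$}\\
    & \lfloor r/2\rfloor & i=j\ge r-1\\
    & \lfloor (r-1)/2\rfloor & \{i,j\}=\{r-1,r\}\\ \hline
\end{array}
\]
In every case $m_{i1}\le2$, so all fundamental weights have
$\ell\le2$. For $A_r$, the set $I_1$ contains every index. For the
other types, the non-empty sets $I_j$ are
\[
\begin{array}{ll}
B_r: & I_1=\{r\};\\
C_r: & I_r=\{1\};\\
D_r,\ r\ge5: & I_1=\{r-1,r\},\quad I_{r-1}=I_r=\{1\};\\
D_4: & I_1=\{3,4\},\quad I_3=\{1,4\},\quad I_4=\{1,3\}.
\end{array}
\]
This gives \eqref{e:two} and (1)--(7).

For the exceptional types, we take the smallest coefficient of each
$\varpi_i-w_0\varpi_i$ from \cite[Planches V--IX]{Bo}:
\[
\begin{array}{|c|l|}\hline
\Phi & \ell(\varpi_1),\dots,\ell(\varpi_r)\\ \hline
E_6 & 2,\ 2,\ 3,\ 4,\ 3,\ 2\\
E_7 & 2,\ 3,\ 4,\ 6,\ 5,\ 4,\ 2\\
E_8 & 4,\ 6,\ 8,\ 12,\ 10,\ 8,\ 6,\ 4\\
F_4 & 4,\ 6,\ 4,\ 2\\
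G_2 & 2,\ 4\\ \hline
\end{array}
\]
No entry is $1$, so all the $I_j$ are empty. The entries equal to $2$
give (8)--(11).

Finally, suppose that $g$ has three eigenvalues not in geometric
progression. By Lemma~\ref{l:log}(1), the characteristic function of
each eigenvalue is a Freiman homomorphism. By
Proposition~\ref{p:reduce}, the three spectral projections of $g$ lie
in $\ii\dd+\R$, so they normalize $\dd_\C$. Lemma~\ref{l:three} gives
$\dd_\C=\mathfrak{sl}(V)$, and so $D=\SU(V)$.
\end{proof}

Indecomposability is often automatic. The following corollary contains
\cite[Theorem~1.1]{FLW} and the density criterion used in
\cite[\S6]{LRW}.

\begin{cor}
Let $(G,V)$ be any pair with $G$ infinite modulo its center, and let
$g$ be a generating element. If $g$ has two eigenvalues, then $D$ is
irreducible on $V$ and $(\Phi,\varpi)$ appears in \eqref{e:two}. If $g$
has three eigenvalues not in geometric progression, then
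$\SU(V)\subset G$.
\end{cor}

\begin{proof}
It is enough to show that $(G,V)$ is indecomposable. If it is not, then
$g=g_1\otimes g_2$, and neither factor is scalar, since the conjugates
of $g$ generate an irreducible group. Choose eigenvalues $x\ne x'$ of
$g_1$ and $y\neq y'$ of $g_2$. The relation $(xy)(x'y')=(xy')(x'y)$
shows that the characteristic function of $xy$ is not a Freiman
homomorphism, contrary to Lemma~\ref{l:log}(1).
\end{proof}

\subsection*{Concluding remarks}

\begin{remark}\label{r:compare}
Our list differs from that of \cite[Theorem~3.3]{LRW}, in the arXiv
version, only in items (7), (8), and (11).

The pair $(D_r,2\varpi_1)$ is excluded there, but it does occur. An
element of $\SO(2r)$ with eigenvalues $\lambda$ and $\lambda^{-1}$,
each of multiplicity $r$, acts on the traceless symmetric square with
eigenvalues $\lambda^2,1,\lambda^{-2}$. For $\lambda\neq1$ close to
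$1$, its image is a generating element. The two extra weights of $D_4$
are the images under triality of $\varpi_3+\varpi_4$, which is listed.

In (8) and (11), the original has $(E_6,\varpi_3)$ and $(G_2,\varpi_2)$
in place of $(E_6,\varpi_2)$ and $(G_2,\varpi_1)$. In the numbering of
\cite{Bo}, the former weights have $\ell=3$ and $\ell=4$, so they do
not occur. These appear to be slips of labeling. The applications in
\cite{LRW} use the absence of $E_8$ and the last assertion of the
theorem, and neither is affected by the corrections.
\end{remark}

\begin{remark}
Proposition~\ref{p:reduce} and the bound $\ell(\varpi)\le N-1$ hold,
with the same proofs, for any $N$, provided that the spectrum has a
logarithm as in Lemma~\ref{l:log}(2). For $N=4$ the no-cycle property
no longer guarantees this. If $\zeta$ is a primitive fifth root of
unity, then $\{1,\zeta,\zeta^2,\zeta^3\}$ has the no-cycle property,
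but every Freiman homomorphism on it is constant.
\end{remark}

\end{document}
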